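\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Pw}{\mathbb{P}_\omega}
\newcommand{\Ew}{\mathbb{E}_\omega}
\newcommand{\Vw}{\mathrm{Var}_\omega}
\newcommand{\tT}{\tilde T}
\newcommand{\brc}{\bar c}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the quenched limit theorem for subdiffusive walks in 1D random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolgopyat and Goldsheid showed that the time a transient subdiffusive walk in a one dimensional
random environment spends in a long interval is asymptotically a linear combination of independent
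exponential variables whose coefficients form a Poisson process. We give a proof in which the traps
of the environment need not be located. The interval is cut into equal deterministic blocks, so
that the coefficients are exactly i.i.d. Their tail is computed with one stopping time, and the
exponential law follows from a two-sided moment inequality.
\end{abstract}

\section{Introduction}\label{ScIntro}
An \emph{environment} is a sequence $\omega=\{p_n\}_{n\in\mathbb Z}$ of i.i.d.\ random variables
with values in $(0,1)$. Put $q_n=1-p_n$ and $\alpha_n=q_n/p_n$. For a fixed $\omega$, let
$X=\{X_t\}$ be the Markov chain which starts at $0$ and jumps from $n$ to $n+1$ with probability
$p_n$ and to $n-1$ with probability $q_n$. We write $\Pw$, $\Ew$ for its (\emph{quenched}) law and
expectation. The symbols $\bP$, $\bE$ refer to the law of $\omega$ on the space $\Omega$ of
environments, and also to the joint (\emph{annealed}) law of $(\omega,X)$. Our hypotheses are those
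of \cite{DG}:

\smallskip
(A) $\bE(\ln\alpha_0)<0$.

(B) $\bE(\alpha_0^s)=1$ for some $s>0$.

(C) $\eps_0\le p_0\le1-\eps_0$ almost surely, for some $\eps_0>0$.

(D) The law of $\ln\alpha_0$ is non-arithmetic.

\smallskip\noindent
By (A), $X_t\to+\infty$ almost surely \cite{So}, so the hitting times $\tT_n=\min\{t:X_t=n\}$,
$n\ge0$, are finite. We consider only the subdiffusive range $0<s<2$.

In this range Kesten, Kozlov and Spitzer \cite{KKS} proved that the annealed law of $\tT_N$,
centred and divided by $N^{1/s}$, converges to a stable law of index $s$. There is no almost sure
quenched limit \cite{P,PZ}. What happens instead was found independently by Dolgopyat and Goldsheid
\cite{DG}, by Peterson and Samorodnitsky \cite{PS}, and by Enriquez, Sabot, Tournier and Zindy
\cite{ESTZ}. For most environments the quenched law is close to that of a weighted sum of
independent exponential variables, and the weights are asymptotically Poissonian.

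All three proofs start by locating the traps. In \cite{DG} a trap is a cluster of sites with many
expected visits. The proof needs two-point and mixing estimates for these expectations, correlation
estimates for the visits themselves, and a further limit to identify the Poisson intensity. In
\cite{PS,ESTZ} the line is cut at the ladder points of the potential. The tail of the mean crossing
time of one piece is derived from \cite{PZ} or \cite{ESZ}, the dependence between the pieces is then
removed, and the crossing times of deep valleys are coupled with exponential variables.

We reprove the main theorem of \cite{DG} without these constructions. The proof rests on three
observations.

$-$ Cut $[0,N)$ into blocks of length $N^\eps$, and count only the visits to a block that are made
before the next block is reached. These counts are independent under $\Pw$, and their quenched
means are i.i.d.\ under $\bP$. Thus no mixing estimate is needed.

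$-$ The moments of a count are squeezed, up to lower order terms, between those of two exponential
laws, with explicit means $B\le M$.

$-$ A single stopping time in the environment gives the tail of $M$ and also shows that $B/M$ is
close to $1$ when $M$ is large.

Beyond textbook facts and transience, we use two classical results: Kesten's theorem on the tail of
$1+\alpha_1+\alpha_1\alpha_2+\cdots$, on which the earlier proofs also rest, and the von
Bahr--Esseen inequality.

Several of our tools are borrowed. Working with occupation times, and computing their means from
edge crossings, follows \cite{DG}. Deducing heavy tailed limit theorems from the tails of block
sums is a standard method for time series \cite{DH,BJMW}. Lemma \ref{LmKac} is an application of
Kac's moment formula \cite{FP}, and $B$ is the quantity that governs the discrete Hardy inequality
\cite{Mi}. Stopping at a high level and applying Kesten's theorem to what follows goes back to
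\cite{KKS}. The squared probability in \eqref{Square} is the device of Hoffmann-J\o rgensen
\cite{HJ}, and the constant $b$ of Section \ref{ScTail} is the one in Goldie's formula \cite{Go}.
Lemma \ref{LmBlock}(b) is a weak form of the precise large deviation theorem of \cite{BDMZ}. We do
not use that theorem, since in the range we need there is a short direct proof.

Section \ref{ScResults} contains the statement. In Section \ref{ScPrelim} we prove the estimates
that concern the walk. In Section \ref{ScProof} we derive the theorem from a lemma about the
environment in one block, and in Section \ref{ScTail} we prove that lemma. The appendix identifies
the centring for $s=1$ and shows that (C) can be replaced by the moment condition of \cite{KKS}.

\section{Main result}\label{ScResults}
Let $T_N=\#\{t\ge0:\ 0\le X_t<N\}$ be the \emph{occupation time} of $[0,N)$. Put $\ell=1$ if $s<1$
and $\ell=2$ if $s\ge1$. Fix $\eps$ with $0<7\eps<1-s/\ell$, and set
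$$L=\lfloor N^\eps\rfloor,\qquad K=\lfloor N/L\rfloor .$$

\begin{definition}
The \emph{blocks} are the intervals $I_j=[(j-1)L,jL)$, $1\le j\le K$. For each of them let
$$\tau_j=\#\{t<\tT_{jL}:\ X_t\in I_j\},\qquad M_j=\Ew(\tau_j),\qquad
\Theta_j=\frac{M_j}{N^{1/s}},\qquad \Gamma_j=\frac{\tau_j}{M_j}.$$
Given $\delta>0$, let $J=\{j:\Theta_j\ge\delta\}$ and
$$\Theta^{(N,\delta)}=(\Theta_j)_{j\in J},\qquad \Gamma^{(N,\delta)}=(\Gamma_j)_{j\in J}.$$
\end{definition}

The normalized occupation time and the normalized quenched mean are
$$\mathfrak t_N=\begin{cases}N^{-1/s}\,T_N& \text{if } s<1,\\
N^{-1/s}\,(T_N-\Ew T_N)&\text{if } s\ge1,\end{cases}
\qquad\quad \mathfrak u_N=\frac{\Ew T_N-u_N}{N^{1/s}} .$$
Here $u_N=0$ if $s<1$, $u_N=\bE(T_N)$ if $s>1$, and $u_N=K\bE(M_1;M_1<N)$ if $s=1$. In the last
case $u_N\sim\brc N\ln N$, with $\brc$ as below, and $u_N$ is a centring sequence for the theorem of
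\cite{KKS}; see Appendix \ref{SSCentre}.

\begin{theorem}\label{ThMain}
Let $0<s<2$. There are a constant $\brc>0$ and sets $\Omega_N\subset\Omega$ with
$\bP(\Omega_N)\to1$ such that the following holds for every $\delta>0$ as $N\to\infty$.

\smallskip\noindent
(i) The point process $\Theta^{(N,\delta)}$, which is a function of $\omega$ alone, converges weakly
to the Poisson process on $[\delta,\infty)$ with intensity $\brc\,\theta^{-1-s}$.

\smallskip\noindent
(ii) Let $\mathcal E_1,\mathcal E_2,\dots$ be i.i.d.\ exponential variables with mean $1$. For every
$k\ge1$ and every bounded continuous $H:[0,\infty)^k\to\mathbb R$,
$$\Ew H(\Gamma^{(N,\delta)})\to E\,H(\mathcal E_1,\dots,\mathcal E_k)$$
uniformly over the environments $\omega\in\Omega_N$ with $|J|=k$.

\smallskip\noindent
(iii) (a) If $0<s<1$, then
$$\mathfrak t_N=\sum_{j\in J}\Theta_j\Gamma_j+R_N,\qquad
\mathfrak u_N=\sum_{j\in J}\Theta_j+\hat R_N,$$
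where both $R=R_N$ and $R=\hat R_N$ satisfy
$$R\ge0,\qquad \limsup_{N\to\infty}\bE(1_{\Omega_N}R)\le\frac{\brc\,\delta^{1-s}}{1-s}.$$
(b) If $1\le s<2$, then
$$\mathfrak t_N=\sum_{j\in J}\Theta_j(\Gamma_j-1)+R_N,\qquad
\mathfrak u_N=\sum_{j\in J}\Theta_j-\gamma(\delta)+\hat R_N,$$
where $\gamma(\delta)=\brc\ln(1/\delta)$ for $s=1$, $\gamma(\delta)=\brc\,\delta^{1-s}/(s-1)$ for
$s>1$, and both $R=R_N$ and $R=\hat R_N$ satisfy
$$\limsup_{N\to\infty}\bE(1_{\Omega_N}R^2)\le\frac{\brc\,\delta^{2-s}}{2-s}.$$
\end{theorem}

Since $\bP(\Omega_N)\to1$, part (ii) implies that the marks $\Gamma^{(N,\delta)}$ are asymptotically
independent of the environment in the sense of \cite{DG}. Together with (i), it shows that
$(\Theta^{(N,\delta)},\Gamma^{(N,\delta)})$ converges to the Poisson process with independent
exponential marks.

Theorem \ref{ThMain} is thus \cite[Theorem 2]{DG}, with explicit constants in the error bounds and
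with sets $\Omega_N$ that do not depend on $\delta$. (We refer throughout to the arXiv version of
December 2010.) There the representations are asserted only on the good set of environments, which
accounts for our factor $1_{\Omega_N}$. The error $O(\delta^{1-s})$ for $\mathfrak u_N$ is a bound in
the mean, as in \cite[Lemma 4.1(c)]{DG}.

\begin{remark}
For $s=1$ the statement printed in \cite{DG} has two slips, which we have corrected.

First, $\gamma(\delta)$ appears there with the opposite sign. This cannot hold for any choice of the
processes, because $\sum_j\Theta_j+\brc\ln(1/\delta)\to\infty$ as $\delta\to0$, while
$\mathfrak u_N$ does not depend on $\delta$.

Second, the moments $\bE[1_{\Omega_N}(\Ew R^2)^\kappa]$, $0<\kappa<1$, are said to be
$O(\delta^{2\kappa})$. The argument given for this, \cite[Lemma 4.1(e)]{DG}, leads to
$N^{1-2\kappa}\bE(\rho_0^{2\kappa};\rho_0<\delta N)$, with $\rho_0$ as in \eqref{Series} below. For
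$\kappa>1/2$ this is of order $\delta^{2\kappa-1}$, not $\delta^{2\kappa}$. Theorem \ref{ThMain} and
Jensen's inequality improve $\delta^{2\kappa-1}$ to $\delta^\kappa$, for all $0<\kappa\le1$. We do
not claim the printed rate. It is false for the remainder formed by the traps smaller than
$\delta$, whose exact order is $\delta^\kappa$; see the end of Section \ref{ScProof}.
\end{remark}

\section{Preliminaries}\label{ScPrelim}
The letter $C$ denotes constants that depend only on the law of $p_0$ and, where $N$ is involved,
on $\eps$. We always take $N$ large, and we discard the null set of environments in which the walk
is not transient to the right or a series below diverges.

\subsection{Two classical facts}
Let $z_n=1+\alpha_{n+1}+\alpha_{n+1}\alpha_{n+2}+\cdots$. Kesten's theorem (\cite{K}; see also
\cite[Theorem 4.1]{Go}) states that if (B) and (D) hold and
$\bE(\alpha_0^s\ln^+\alpha_0)<\infty$, then
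\begin{equation}\label{Kesten}
\lim_{x\to\infty}x^s\,\bP(z_0>x)=c\in(0,\infty).
\end{equation}
The von Bahr--Esseen inequality \cite{BE} states that for independent centred variables $Y_i$ and
$1\le h\le2$,
\begin{equation}\label{vBE}
E\Big|\sum_iY_i\Big|^h\le2\sum_iE|Y_i|^h .
\end{equation}

\subsection{Occupation times. Expectations}
For $0\le n\le m$ let $\xi(n,m)$ be the number of visits to $n$ at times
$t\in[\tT_m,\tT_{m+1})$. Then
\begin{equation}\label{Pairs}
T_N=\sum_{0\le n<N}\ \sum_{m\ge n}\xi(n,m),\qquad
\tau_j=\sum_{n,m\in I_j,\ n\le m}\xi(n,m).
\end{equation}
By the strong Markov property, the families $\xi(\cdot,m)$, $m\ge0$, are independent under $\Pw$.
Hence so are $\tau_1,\dots,\tau_K$.

On its way from $m$ to $m+1$ the walk makes the jump $m\to m+1$ once. For $n<m$ it makes the jumps
$n\to n+1$ and $n+1\to n$ equally often. Taking expectations gives $p_m\Ew\xi(m,m)=1$ and
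$p_n\Ew\xi(n,m)=q_{n+1}\Ew\xi(n+1,m)$. Therefore
\begin{equation}\label{g}
\Ew\xi(n,m)=g(n,m):=p_n^{-1}\alpha_{n+1}\cdots\alpha_m .
\end{equation}
We shall use the sums
\begin{equation}\label{Series}
\rho_n=\sum_{m\ge n}g(n,m)=\frac{z_n}{p_n},\qquad
w_m=\sum_{n=0}^mg(n,m)=\frac{1+q_mw_{m-1}}{p_m},
\end{equation}
where $w_{-1}=0$. Thus $\rho_n$ is the expected total number of visits to $n$.

The variable $w_m$ has the law of $\sum_{n=-m}^0g(n,0)$. Since $p_n^{-1}=1+\alpha_n$, this sum
increases as $m\to\infty$ to
$$w=1+2\alpha_0+2\alpha_0\alpha_{-1}+\cdots,$$
which has the law of $2z_0-1$. Also, $p_n$ is independent of $z_n$, and $\bE(p_n^{-s})<\infty$ by
(B). So \eqref{Kesten} shows that each of the variables $V=z_n,\rho_n,w_m,w$ satisfies
\begin{equation}\label{Tails}
\bP(V>x)\le Cx^{-s}\quad(x>0),\qquad \bE\big(\min(V,y)^s\big)\le C\ln y\quad(y\ge2).
\end{equation}
The second bound is obtained by integrating the first. In particular $\bE(V^h)<\infty$ for $0<h<s$.

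\subsection{Occupation times. Moments in one block}
Write $\tau=\tau_1$ and $M=M_1$. By \eqref{Pairs} and \eqref{g},
$$M=\sum_{0\le n\le m<L}g(n,m)=w_0+\dots+w_{L-1}.$$
We compare $M$ with the part of this sum which comes from the pairs straddling one site:
$$B(k)=\sum_{0\le n\le k\le m<L}g(n,m),\qquad B=\max_{0\le k<L}B(k).$$
Let $B_j$ be the same maximum for the block $I_j$. The pair $(M_j,B_j)$ is a function of
$\{p_n\}_{n\in I_j}$, so these pairs are i.i.d.

\begin{lemma}\label{LmKac}
For every integer $r\ge1$,
$$r!\,B^r\le\Ew\big[\tau(\tau+1)\cdots(\tau+r-1)\big]\le r!\,M^r .$$
Consequently $\Vw(\tau/M)\le1$. Along any sequence of block lengths and environments for which
$M\to\infty$ and $B/M\to1$, the quenched law of $\tau/M$ converges, with all moments, to the
exponential law with mean $1$.
\end{lemma}

\begin{proof}
Let $i,n\in[0,L)$. By \eqref{g}, the walk started from $i$ visits $n$ on average
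$$G(i,n)=\sum_{\max(i,n)\le m<L}g(n,m)$$
times before it hits $L$. The number of sequences $t_1\le\dots\le t_r<\tT_L$ of times spent in
$[0,L)$ is $\tau(\tau+1)\cdots(\tau+r-1)/r!$. By the Markov property its expectation equals
$$\sum_{0\le n_1,\dots,n_r<L}G(0,n_1)\,G(n_1,n_2)\cdots G(n_{r-1},n_r).$$
We have $\sum_nG(i,n)\le M$ for all $i$, which gives the upper bound. For $i\le k$ we have
$\sum_{n\le k}G(i,n)\ge B(k)$. Keeping only the terms with $n_1,\dots,n_r\le k$ gives the lower
bound.

The upper bound implies $\Ew(\tau/M)^r\le r!$ for all $r$, and the case $r=2$ is the bound on the
variance. Expanding the product, we then see that $\Ew(\tau/M)^r\to r!$ if $M\to\infty$ and
$B/M\to1$. These moments determine the exponential law.
\end{proof}

\subsection{Backtracking}
Let $D=T_N-\sum_j\tau_j\ge0$ be the number of visits that we have not counted. Put $e_N=0$ if
$s\le1$ and $e_N=\bE(D)$ if $s>1$; in the latter case $e_N\le N\bE(\rho_0)<\infty$. Write
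$\|Y\|=(\Ew Y^2)^{1/2}$.

\begin{lemma}\label{LmBack}
$N^{-1/s}\|D-e_N\|\to0$ in $\bP$-probability.
\end{lemma}

\begin{proof}
Fix $h$ with $(1-\eps)s<h<s$, and with $h>1$ if $s>1$. By the strict Jensen inequality
$\beta:=\bE(\alpha_0^h)<1$, and $\bE(g(n,n+d)^h)\le C\beta^d$.

For $d\ge0$ let $S_d$ be the set of $n\in[0,N)$ such that no block contains both $n$ and $n+d$. Then
$|S_d|\le dK+L\le(d+1)K$, and by \eqref{Pairs}
$$D=\sum_{d\ge0}D_d,\qquad D_d=\sum_{n\in S_d}\xi(n,n+d).$$
The terms of $D_d$ are independent under $\Pw$. Counting pairs of visits and applying the Markov
property at the earlier one gives $\Ew(\xi(n,m)^2)\le2g(n,m)\rho_n$. Since $h/2<1$, subadditivity and
the Cauchy--Schwarz inequality yield
$$\bE\big((\Vw D_d)^{h/2}\big)\le\sum_{n\in S_d}\bE\big((2g(n,n+d)\rho_n)^{h/2}\big)
\le C|S_d|\beta^{d/2}.$$
Next, $\Ew D_d=\sum_{n\in S_d}g(n,n+d)$. Put $e_{N,d}=0$ if $s\le1$ and $e_{N,d}=\bE(D_d)$ if $s>1$.
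Then
$$\bE|\Ew D_d-e_{N,d}|^h\le C(d+1)|S_d|\beta^d .$$
For $s\le1$ this is subadditivity again. For $s>1$, split $S_d$ into residue classes modulo $d+1$.
Within a class the variables $g(n,n+d)$ are independent, so \eqref{vBE} applies, and adding the
classes costs a factor $(d+1)^{h-1}$.

The two bounds give $\bE\|D_d-e_{N,d}\|^h\le C(d+1)^2\beta^{d/2}K$. We sum over $d$, using
subadditivity if $h<1$ and Minkowski's inequality if $h>1$, and obtain
$$\bE\|D-e_N\|^h\le CK\le CN^{1-\eps}=o(N^{h/s}).$$
The lemma follows by Markov's inequality.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}\label{ScProof}
Everything we still need to know about the environment is in the next lemma, which is proved in
Section \ref{ScTail}.

\begin{lemma}\label{LmBlock}
(a) For all $y>0$ we have $\bP(M-B>2y)\le CL^6y^{-2s}$.

(b) There is a constant $\brc>0$, depending only on the law of $p_0$, such that
$$\frac{x^s}{L}\,\bP(M>x)=\frac{\brc}{s}+o(1)\,\frac{\ln x}{\ln L}\qquad\text{as }L\to\infty,$$
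uniformly over all $x$ with $x^s\ge L^7$.
\end{lemma}

Take $x=\theta N^{1/s}$ in (b) and put $\theta_N=(L^7/N)^{1/s}$. Since $KL/N\to1$, we get
\begin{align}
K\bP(\Theta_1>\theta)&\to\frac{\brc}{s}\,\theta^{-s}&&\text{for each }\theta>0,\label{Lim}\\
K\bP(\Theta_1>\theta)&\le C\theta^{-s}(1+\ln^+\theta)&&\text{for all }\theta\ge\theta_N.\label{Dom}
\end{align}
By (a), for each $\eta>0$ the probability that $M_j-B_j>2\eta N^{1/s}$ for some $j$ is at most
$C\eta^{-2s}L^5/N$, which tends to $0$. In view of Lemma \ref{LmBack}, we can therefore choose
$\eta_N\to0$ so slowly that the sets
$$\Omega_N=\Big\{\omega:\ \|D-e_N\|+\max_j(M_j-B_j)\le\eta_NN^{1/s}\Big\}$$
satisfy $\bP(\Omega_N)\to1$.

\medskip\noindent\emph{Proof of (i).}
The $\Theta_j$ are i.i.d., so $|J|$ is binomial. By \eqref{Lim} it converges to a Poisson variable
with mean $\brc\,\delta^{-s}/s$. Given $J$, the points $\Theta_j$, $j\in J$, are i.i.d., and their law
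converges to the one with density $s\delta^s\theta^{-1-s}$ on $[\delta,\infty)$. This is (i).

\medskip\noindent\emph{Proof of (ii).}
For $\omega\in\Omega_N$ and $j\in J$ we have $M_j\ge\delta N^{1/s}$ and
$B_j/M_j\ge1-\eta_N/\delta$. By Lemma \ref{LmKac}, the quenched law of $\Gamma_j$ tends to the
exponential law along every sequence of such pairs $(\omega,j)$. The $\Gamma_j$ are independent under
$\Pw$. So the limit in (ii) holds along every sequence of environments in $\Omega_N$ with $|J|=k$,
that is, uniformly.

\medskip\noindent\emph{Proof of (iii).}
We first note that
\begin{equation}\label{Small}
K\bE(\Theta_1^\ell;\Theta_1<\delta)
=\int_0^\delta\ell\theta^{\ell-1}K\bP(\theta<\Theta_1<\delta)\,d\theta
\ \to\ \frac{\brc\,\delta^{\ell-s}}{\ell-s}.
\end{equation}
Indeed, the integral over $(0,\theta_N)$ is at most $K\theta_N^\ell\le N^{1-(1-7\eps)\ell/s}$, which
tends to $0$ by the choice of $\eps$. On $[\theta_N,\delta)$ we use \eqref{Lim}, \eqref{Dom} and
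dominated convergence.

Now we use the identity $N^{-1/s}T_N=\sum_{j=1}^K\Theta_j\Gamma_j+N^{-1/s}D$. If $s<1$, then
$$R_N=\sum_{j\notin J}\Theta_j\Gamma_j+N^{-1/s}D\ge0,\qquad \hat R_N=\Ew R_N .$$
On $\Omega_N$ we have $\hat R_N\le\sum_{j\notin J}\Theta_j+\eta_N$, so (a) follows from
\eqref{Small}.

Let $s\ge1$. Then
\begin{align*}
R_N&=\sum_{j\notin J}\Theta_j(\Gamma_j-1)+\frac{D-\Ew D}{N^{1/s}},\\
\hat R_N&=\sum_{j=1}^K\Big(\Theta_j1_{\Theta_j<\delta}-\bE(\Theta_j;\Theta_j<\delta)\Big)
+\frac{\Ew D-e_N}{N^{1/s}}+\gamma(\delta)-\gamma_N,
\end{align*}
where, by the definition of $u_N$,
$$\gamma_N=\begin{cases}K\bE(\Theta_1;\Theta_1<1)-K\bE(\Theta_1;\Theta_1<\delta)&\text{if }s=1,\\
K\bE(\Theta_1;\Theta_1\ge\delta)&\text{if }s>1.\end{cases}$$
By \eqref{Lim}, \eqref{Dom} and dominated convergence, $\gamma_N\to\gamma(\delta)$. Since
$\|D-e_N\|^2=\Vw D+(\Ew D-e_N)^2$, each of the two fractions has quenched $L^2$ norm at most
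$\eta_N$ on $\Omega_N$.

It remains to bound the two sums. The terms of the first are centred and independent under $\Pw$,
and $\Vw\Gamma_j\le1$ by Lemma \ref{LmKac}. The terms of the second are centred and independent
under $\bP$. Hence each sum has annealed second moment at most $K\bE(\Theta_1^2;\Theta_1<\delta)$,
and (b) follows from \eqref{Small}. \qed

\begin{remark}
For $s=1$ the order of $R_N$ is exact. The number of $j$ with $\delta/2\le\Theta_j<\delta$ is
asymptotically Poisson with mean $\brc/\delta$. On $\Omega_N$ each of them contributes at least
$(1-o(1))\delta^2/4$ to the quenched variance of the first sum, by Lemma \ref{LmKac}. So for small
$\delta$ and large $N$ we have $1_{\Omega_N}\Ew(R_N^2)\ge\brc\,\delta/10$ with probability at least
$1/2$.
\end{remark}

\section{Tail of the expected occupation time of a block}\label{ScTail}
Here we prove Lemma \ref{LmBlock}. Since $M\le\rho_0+\dots+\rho_{L-1}$, \eqref{Tails} gives the crude
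bound
\begin{equation}\label{Crude}
\bP(M>y)\le L\,\bP(\rho_0>y/L)\le CL^3y^{-s}.
\end{equation}
Read the environment from left to right and stop at
$$\sigma=\min\{k\ge0:\ w_0+\dots+w_k>y\}.$$
Then $\{\sigma<L\}=\{M>y\}$. On this event we split the sum $M=\sum g(n,m)$ according to whether
$m<\sigma$, or $n\le\sigma\le m$, or $n>\sigma$:
\begin{equation}\label{Split}
M=M'+B(\sigma)+M''.
\end{equation}
Here $M'=w_0+\dots+w_{\sigma-1}\le y$. The term $M''$ involves only the sites to the right of
$\sigma$. Given $\sigma$, it is a copy of $M$ for a shorter block, so it is stochastically smaller
than $M$. Therefore
\begin{equation}\label{Square}
\bP(\sigma<L,\ M''>y)\le\bP(M>y)^2\le CL^6y^{-2s}.
\end{equation}
Outside the event in \eqref{Square}, either $M\le y$ or $M-B(\sigma)\le2y$. This proves (a).

To prove (b), let $x^s\ge L^7$ and define $y$ by $y^s=x^s/\sqrt L$. Then $y=o(x)$ and $y^s\ge L^6$, and
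$\bP(\sigma<L)\to0$ by \eqref{Crude}. Here and below all estimates are uniform in $x$ as
$L\to\infty$.

\medskip\noindent\emph{Step 1: replacing $M$ by a product.}
By \eqref{g}, $w_kz_k=\sum_{0\le n\le k\le m}g(n,m)$ for every $k\ge0$. Let
$Z=w_\sigma z_\sigma1_{\sigma<L}$. If $\sigma<L$, then
$$0\le Z-B(\sigma)=\sum_{0\le n\le\sigma,\ m\ge L}g(n,m)\le w_{L-1}z_{L-1}.$$
The two factors on the right are independent, so by \eqref{Tails}
$$\bP(w_{L-1}z_{L-1}>y)\le Cy^{-s}\,\bE\big(\min(w_{L-1},y)^s\big)\le Cy^{-s}\ln y .$$
If $\sigma\ge L$, then $Z=0$ and $M\le y$. Combining these facts with \eqref{Split} and
\eqref{Square}, we get
\begin{equation}\label{MZ}
\bP(|M-Z|>2y)\le Cy^{-s}\ln y\le Cx^{-s}\sqrt L\,\ln x .
\end{equation}

\medskip\noindent\emph{Step 2: the tail of the product.}
Given $\sigma$ and $p_0,\dots,p_\sigma$, the variable $z_\sigma$ has the law of $z_0$. By
\eqref{Series} and (C), $w_\sigma\le(1+y)/\eps_0=o(x)$. So Kesten's theorem \eqref{Kesten}, applied
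conditionally, gives
\begin{equation}\label{TailZ}
\bP(Z>x\pm2y)=(c+o(1))\,x^{-s}\,\bE(w_\sigma^s;\sigma<L).
\end{equation}

\medskip\noindent\emph{Step 3: the moment of $w_\sigma$.}
Let $\phi_k=w_k^s-(\alpha_kw_{k-1})^s$. By \eqref{Series}, $\phi_k=f(p_k,w_{k-1})$, where, with
$q=1-p$,
$$0<f(p,v):=p^{-s}\big[(1+qv)^s-(qv)^s\big]\le2p^{-s}(1+v)^{s/2}.$$
(The bracket is at most $1$ if $s\le1$, and at most $s(1+v)^{s-1}$ if $1<s<2$.) The variable
$w_{k-1}$ is independent of $p_k$, is stochastically smaller than $w$, and converges to $w$ in law.
Since $\bE(w^{s/2})<\infty$, the $\phi_k$ are uniformly integrable, and
$$\bE(\phi_k)\to b:=\bE f(p_1,w)\in(0,\infty).$$
Both $w_{k-1}$ and the event $\{\sigma\ge k\}$ are determined by $p_0,\dots,p_{k-1}$, and
$\bE(\alpha_k^s)=1$. Hence
$$\bE\big(w_{\min(\sigma,L-1)}^s\big)=\sum_{k=0}^{L-1}\bE(w_k^s-w_{k-1}^s;\sigma\ge k)
=\sum_{k=0}^{L-1}\bE(\phi_k;\sigma\ge k)=(b+o(1))L .$$
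The last equality uses uniform integrability and $\bP(\sigma<L)\to0$. On $\{\sigma\ge L\}$ we have
$w_{L-1}\le y$, so by \eqref{Tails} this event contributes at most $C\ln y$ to the left side. Thus
\begin{equation}\label{Moment}
\bE(w_\sigma^s;\sigma<L)=(b+o(1))L+O(\ln x).
\end{equation}

By \eqref{MZ}, \eqref{TailZ} and \eqref{Moment},
$$x^s\,\bP(M>x)=(cb+o(1))L+O(\sqrt L\,\ln x).$$
Since $\ln x\ge\ln L$, this proves (b) with $\brc=scb$. The proof of Theorem \ref{ThMain} is
complete. \qed

\appendix
\section{Two complements}
\subsection{The centring for $s=1$}\label{SSCentre}
We first check that $u_N\sim\brc N\ln N$. By \eqref{Lim},
$$u_N=K\int_0^N\bP(M>x)\,dx+O(N).$$
By Lemma \ref{LmBlock}(b), the range $L^7\le x\le N$ contributes $(\brc+o(1))(1-7\eps)N\ln N$. By
\eqref{Tails}, the range $x<L^7$ contributes
$$K\bE\min(M,L^7)\le N\bE\min(\rho_0,L^7)\le C_0\,\eps N\ln N,$$
where $C_0$ does not depend on $\eps$. Hence
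$\limsup|u_N/(N\ln N)-\brc|\le(7\brc+C_0)\eps$. By Theorem \ref{ThMain}, the sequence
$(\Ew T_N-u_N)/N$ is tight for every admissible $\eps$. So changing $\eps$ changes $u_N$ by $O(N)$,
and the upper limit does not depend on $\eps$. It is therefore zero.

Next, $(T_N-u_N)/N=\mathfrak t_N+\mathfrak u_N$. Let $N\to\infty$ and then $\delta\to0$ in Theorem
\ref{ThMain}. We find that the annealed characteristic function of this variable converges to
$$\exp\Big[\brc\int_0^\infty\Big(\frac1{1-iv\theta}-1-iv\theta1_{\theta<1}\Big)
\frac{d\theta}{\theta^2}\Big]=\exp\Big[-\brc\Big(\frac\pi2|v|+iv\ln|v|\Big)\Big],$$
which belongs to a stable law of index $1$. The same limit holds with $\tT_N$ in place of $T_N$.
Indeed, $|T_N-\tT_N|$ is at most the time spent to the left of $0$ plus the time spent to the left
of $N$ after $\tT_N$. These two times are finite and have the same annealed law, which does not
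depend on $N$. Thus $u_N$ is a centring sequence in the sense of \cite{KKS}.

\subsection{Removing ellipticity}
Theorem \ref{ThMain} remains true if (C) is replaced by $\bE(\alpha_0^s\ln^+\alpha_0)<\infty$, the
moment condition of \cite{KKS,PS,ESTZ}. Apart from implying this condition, (C) was used only in
Step 2 of Section \ref{ScTail}.

Put $\lambda=\sqrt{y/x}=L^{-1/(4s)}$. On $\{p_\sigma\ge\lambda\}$ we still have
$w_\sigma\le(1+y)/\lambda=o(x)$, and Step 2 applies. By \eqref{Tails}, the event
$\{p_\sigma<\lambda\}$ contributes to either side of \eqref{TailZ} at most $Cx^{-s}$ times
$$\bE(w_\sigma^s;\sigma<L,\ p_\sigma<\lambda)
\le\sum_{k=0}^{L-1}\bE(p_k^{-s};p_k<\lambda)\,\bE\big((1+\min(w_{k-1},y))^s\big).$$
In each term the first factor is $o(1/\ln L)$ by the moment condition, and the second is at most
$C\ln x$. The sum is thus $o(1)L\ln x/\ln L$, which is within the error allowed in Lemma
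\ref{LmBlock}(b).

\end{document}
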